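# The Speed of Diffusion in Abelian Cellular Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** An Abelian cellular automaton (CA) is strongly diffusive if the number of non-zero cells of every non-zero finite configuration tends to infinity. This property governs strong randomization, that is, convergence to the uniform measure without averaging in time. We characterize it in every dimension and over every finite Abelian group, and we show that it is decidable.

More precisely, we attach to each Abelian CA a computable index $e\in\mathbb N\cup\{\infty\}$. If $e$ is finite, the slowest growth of the number of non-zero cells has order exactly $(\log t)^e$. If $e$ is infinite, this number is bounded below by a power of $t$ at all times. Every value of $e$ occurs. The previous general lower bound was logarithmic and concerned reversible CA. As an application, every soliton-free Clifford quantum CA with one qudit per site spreads operators at a power-law rate at all times.

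## 1. Introduction

Cellular automata are among the few deterministic models with infinitely many degrees of freedom for which convergence to equilibrium can be proved. The classical examples are algebraic. Since the work of Miyamoto and Lind [15, 14], many Abelian CA are known to *randomize*: they drive any sufficiently mixing measure to the uniform one. Pivato and Yassawi [16] traced this phenomenon to *diffusion*, the growth of the number of non-zero cells in finite configurations.

For addition modulo 2, this number falls back to a constant at each time $2^n$. One therefore distinguishes randomization *in density*, where a negligible set of times is discarded, from *strong* randomization. Hellouin de Menibus, Salo and Theyssier [9] proved that the former is equivalent to the absence of solitons. They also gave the first examples of the latter, answering a question of Kari and Taati [11], and showed that it is impossible when the coefficients of the CA commute. This leaves two problems:

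- which Abelian CA are strongly randomizing, and can this be tested?
- how fast do finite configurations diffuse when no time is discarded?

Kapustin and Radamovich [10, Section 3] point out the first difficulty and raise the second question. Their motivation is the thermalization of Clifford quantum CA [8], which act on Pauli operators as reversible Abelian CA. The best general result is due to Freymond and Kapustin [5]: a *reversible* Abelian CA without solitons is strongly diffusive, with at least logarithmic growth. An example in [10] attains logarithmic growth.

In this paper we address both problems for all Abelian CA, by means of an algebraic invariant $e(F)$ that we call the diffusion index. We prove the following.

1. The slowest growth has order $(\log t)^{e(F)}$ when $e(F)$ is finite, and is at least a power of $t$ otherwise (Theorem 5.1). No intermediate behavior exists.
2. The index is computable, and $F$ is strongly randomizing if and only if $e(F)\geq1$ (Theorems 6.1 and 6.3). The index also controls the speed of convergence.
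3. Every index occurs among one-dimensional reversible CA. On the other hand, soliton-free Clifford quantum CA with one qudit per site always have infinite index (Section 7). For them, the logarithm of [5] is replaced by a power of $t$.

The index measures depth in towers of Artin–Schreier extensions. Such towers are known to describe algebraic power series in one variable with sparse support, by a theorem of Albayrak and Bell [1]; see also [2, 12]. Here we need bounds that hold uniformly over all the powers of an algebraic function of several variables.

Section 2 fixes the setting and Section 3 introduces the index. In Section 4 we build a substitution that counts non-zero cells and relate its loops to the index. Section 5 contains the main theorem. Sections 6 and 7 deal with computability, randomization and reversible CA.

## 2. Setting and Notation

Let $Q$ be a non-trivial finite Abelian group and $d\geq1$. An *Abelian CA* is a map $F:Q^{\mathbb Z^d}\to Q^{\mathbb Z^d}$ of the form
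$$F(c)_z=\sum_{i\in V}h_i(c_{z+i}),$$
where $V$ is finite and the coefficients $h_i$ are endomorphisms of $Q$.

A configuration is *finite* if it has finitely many non-zero cells. Their number is its *weight* $|c|$. Its *size* is the least $n\geq 1$ such that they fit in a cube of side $n$. The CA is *strongly diffusive* if $|F^t(c)|\to\infty$ for every finite $c\neq0$. For reversible $F$, a *soliton* is a finite $c\ne0$ such that $F^t(c)$ is a translate of $c$ for some $t\geq1$.

For a prime $p$ dividing $|Q|$, put
$$R=\mathbb F_p[x_1^{\pm1},\dots,x_d^{\pm1}],\qquad K=\mathbb F_p(x_1,\dots,x_d),$$
and fix an algebraic closure $\overline K$. *Integral* always means integral over $R$, and $|f|$ is the number of terms of $f\in R$.

The subgroup $Q[p]=\{a\in Q:pa=0\}$ is isomorphic to some $\mathbb F_p^N$. Finite configurations over $Q[p]$ form the module $R^N$, on which $F$ acts by a matrix $T_p$ with entries in $R$. The *eigenvalues of $F$* are the eigenvalues of all the matrices $T_p$. They are integral.

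We will use the following classical fact.

**Lemma 2.1.** *Let $q>1$ be a power of $p$, let $W$ be a finite-dimensional $\overline K$-vector space, and let $\Psi:W\to W$ be additive with $\Psi(\alpha w)=\alpha^{1/q}\Psi(w)$. Then $\mathrm{id}-\Psi$ is surjective.*

*Proof.* By Fitting's decomposition we may suppose that $\Psi$ is nilpotent or bijective. The first case is clear. In the second case, Lang's theorem [13] says that $W$ has a basis of vectors fixed by $\Psi$. The claim then reduces to the surjectivity of $\alpha\mapsto\alpha-\alpha^{1/q}$ on $\overline K$. ∎

## 3. The Diffusion Index: Definition and Toolbox

Choose compatible roots of the variables and let $O_0\subset\overline K$ be the ring of finite sums $\sum_{j\in\mathbb Q^d}\alpha_jx^j$ with $\alpha_j\in\overline{\mathbb F}_p$. Put $O_{-1}=\{0\}$.

**Definition 3.1.** For $e\geq1$, let $O_e$ be the $O_0$-module generated by
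$$\{y\in\overline K: y^p-y\in O_{e-1}\}.$$
This description is also valid for $e=0$. Let $O_\infty=\bigcup_eO_e$, and let $K_e$ be the $K$-linear span of $O_e$.

The *index* $e(\lambda)$ of an eigenvalue is the least $e\in\mathbb N$ such that $\lambda^\rho\in O_e$ for some rational $\rho>0$. It is $\infty$ if there is no such $e$. The *diffusion index* $e(F)$ is the least index of an eigenvalue of $F$.

The choice of the root $\lambda^\rho$ is irrelevant, because $O_0$ contains all roots of unity. Note that $e(F^s)=e(F)$ for $s\geq1$, and that the eigenvalue $0$ has index $0$.

**Example 3.2.** Commuting coefficients are simultaneously triangularizable, so they give eigenvalues in $O_0$ and index $0$. Over $\mathbb F_2$, the companion matrices of $(X+1)^3+x$ and $X^3+1+x$ also have index $0$: the first has eigenvalue $1+x^{1/3}$, and the second satisfies $\lambda^3=1+x$. An eigenvalue of $\left(\begin{smallmatrix}0&1\\1&x\end{smallmatrix}\right)$ satisfies $(\lambda/x)^2+\lambda/x=x^{-2}$, so it lies in $O_1$.

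**Lemma 3.3.** *The modules $O_e$ increase with $e$ and consist of integral elements. Moreover:*

1. *each $O_e$ is mapped onto itself by every automorphism of $\overline K$ that maps $O_0$ onto itself, in particular by $y\mapsto y^p$ and by all $K$-automorphisms;*
2. *$O_eO_{e'}\subseteq O_{e+e'}$, so $O_\infty$ is a ring and $K_0$ and $K_\infty$ are fields;*
3. *if $q>1$ is a power of $p$ and $y^q-y\in O_{e-1}$, then $y\in O_e$.*

*Proof.* The first sentence and item 1 follow by induction on $e$.

For item 2, take generators $y,y'$ and put $u=y^p-y$ and $u'=y'^p-y'$. Then $(yy')^p-yy'=yu'+y'u+uu'$, and we conclude by induction on $e+e'$. Any ring between $K$ and $\overline K$ is a field.

For item 3, write $q=p^f$ and put $z_\alpha=\sum_{i<f}(\alpha y)^{p^i}$ for $\alpha\in\mathbb F_q$. Then $z_\alpha^p-z_\alpha=\alpha(y^q-y)$, so $z_\alpha\in O_e$. The maps $\alpha\mapsto\alpha^{p^i}$ with $i<f$ are linearly independent, so $y$ is an $\mathbb F_q$-linear combination of the $z_\alpha$. ∎

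A *chain* is a finite sequence $y_1=1,y_2,\dots,y_m$ in $\overline K$, with *levels* $0=e_1\leq\dots\leq e_m$, such that each $y_l^p-y_l$ is an $O_0$-linear combination of members of level less than $e_l$. In a chain, $y_l\in O_{e_l}$. A chain is *free* if it is linearly independent over $K_0$.

**Lemma 3.4.** *Let $e\in\mathbb N$.*

1. *Every finite subset of $O_e$ lies in the $O_0$-span of a free chain with levels at most $e$.*
2. *Every integral element of $K_e$ lies in $O_e$.*
3. *For each $y\in O_e$ there is a finite set $Y\subset O_e$ such that, for $i\geq1$, the element $y^{p^i}$ is a sum of $O(i^e)$ elements $x^jz$ with $j\in\mathbb Z^d$ and $z\in Y$.*

*Proof.* We first claim that if $(y_l)$ is a free chain and $z=\sum\alpha_ly_l$ is integral, with $\alpha_l\in K_0$, then all the $\alpha_l$ lie in $O_0$.

The coordinate vector of $z^{p^i}$ is obtained from $(\alpha_l^{p^i})_l$ by a unitriangular matrix over $O_0$. All the $z^{p^i}$ lie in the finitely generated $O_0$-module $O_0[z]$. Extending the coordinate forms $K_0$-linearly to $\overline K$, we see that their coordinates have a common denominator $\beta\in O_0\setminus\{0\}$. Hence $\beta\alpha_l^{p^i}\in O_0$ for all $i$. For some $n$, the elements $\beta$ and $\alpha_l$ belong to the fraction field of the factorial ring $A=\overline{\mathbb F}_p[x_1^{\pm1/n},\dots,x_d^{\pm1/n}]$. This field meets $O_0$ in $A$. Unique factorization gives $\alpha_l\in A$, which proves the claim.

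By induction on $e$, a finite subset of $O_e$ lies in the $O_0$-span of a chain with levels at most $e$. If this chain is not free, consider the first member that depends linearly on its predecessors. By the claim it lies in their $O_0$-span. Deleting it leaves a chain with the same span. Repeating this proves item 1, and item 2 follows from item 1 and the claim.

For item 3, write $y$ in a chain and put $u_l=y_l^p-y_l$. We have
$$y_l^{p^i}=y_l+\sum_{r<i}u_l^{p^r}.$$
Taking $p$-th powers preserves the number of terms of an element of $O_0$. By induction on the level, $y_l^{p^i}$ is a combination of the members of the chain whose coefficients have $O(i^{e_l})$ terms in total. The same bound with exponent $e$ follows for $y^{p^i}$. All these coefficients lie in a single ring $\mathbb F_q[x_1^{\pm1/n},\dots,x_d^{\pm1/n}]$. Up to multiplication by $x^j$ with $j\in\mathbb Z^d$, this ring has finitely many possible terms. ∎

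## 4. A Substitution for Weights

Space-time diagrams of Abelian CA are described by finite substitutions; see [7] for dimension one and [6] for any dimension. Counting non-zero cells with non-negative matrices goes back to Willson [17]. We need a version in which the letters are elements of the field generated by an eigenvalue. We construct it with Cartier operators, as in the theorems of Christol [3] and Derksen [4].

Throughout this section, $\lambda\neq0$ is integral and separable over $K$. Put $L=K(\lambda)$, $\ell=[L:K]$ and $\operatorname{Tr}=\operatorname{Tr}_{L/K}$.

### 4.1. States and children

Let
$$\mathcal D=\{a\in L:\operatorname{Tr}(a\lambda^l)\in R\text{ for }0\leq l<\ell\}.$$
The minimal polynomial of $\lambda$ lies in $R[X]$, so $\operatorname{Tr}(a\lambda^t)\in R$ for all $a\in\mathcal D$ and $t\in\mathbb N$. For $a\in\mathcal D$ and finite $\Sigma\subset\mathcal D$, define
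$$w_a(t)=|\operatorname{Tr}(a\lambda^t)|,\qquad w_\Sigma(t)=\sum_{a\in\Sigma}w_a(t).$$
Let $\Sigma^\perp=\{h\in L:\operatorname{Tr}(ah)=0\text{ for all }a\in\Sigma\}$. We call $\Sigma$ *spanning* if it spans $L$ over $K$, or equivalently if $\Sigma^\perp=\{0\}$. In that case $w_\Sigma(t)\geq1$ for all $t$.

The *height* $H(a)$ is the largest sup-norm of an exponent occurring in one of the polynomials $\operatorname{Tr}(a\lambda^l)$ with $l<\ell$. These polynomials determine $a$, so only finitely many elements of $\mathcal D$ have height below a given bound.

We write integers in base $p$, least significant digit first. For a word $v=r_0\cdots r_{n-1}$ of digits, put $q=p^{|v|}=p^n$ and
$$[v]=\sum_i r_ip^i,\qquad v\cdot t=[v]+qt,\qquad\varphi_v(h)=\lambda^{[v]}h^q.$$
Since $L/K$ is separable, the monomials $x^j$ with $j\in\{0,\dots,q-1\}^d$ form a basis of $L$ over its subfield of $q$-th powers. There is therefore a unique expansion
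$$a\lambda^{[v]}=\sum_jx^ja_j^q,\qquad a_j\in L.$$
The non-zero $a_j$, counted with multiplicity, are the *$v$-children* of $a$. By uniqueness, the $uv$-children of $a$ are the $v$-children of its $u$-children. We write $\Sigma v$ for the set of $v$-children of elements of $\Sigma$.

**Lemma 4.1.** *Let $a\in\mathcal D$. With the above notation:*

1. *the $a_j$ lie in $\mathcal D$, and $w_a(v\cdot t)=\sum_jw_{a_j}(t)$;*
2. *$(\Sigma v)^\perp=\varphi_v^{-1}(\Sigma^\perp)$, so $\Sigma v$ is spanning whenever $\Sigma$ is;*
3. *there is a constant $C_0$ depending only on $\lambda$ such that every child $b$ of $a$ for a single digit satisfies $H(b)\leq H(a)/p+C_0$.*

*Proof.* The trace is $K$-linear and commutes with $q$-th powers, so
$$\operatorname{Tr}(a\varphi_v(h))=\sum_jx^j\operatorname{Tr}(a_jh)^q\qquad(h\in L).\tag{1}$$
This sum vanishes only if every summand does, which gives item 2. For $h=\lambda^t$, uniqueness shows that (1) sorts the terms of $\operatorname{Tr}(a\lambda^{v\cdot t})$ by their exponents modulo $q$. This gives item 1.

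For a digit $r$ and $l<\ell$, the polynomial $\operatorname{Tr}(a\lambda^{r+pl})$ is a fixed $R$-linear combination of the polynomials defining $H(a)$. Its exponents have norm at most $H(a)+O(1)$. Item 3 now follows from (1). ∎

Fix $H_0\geq 2C_0+1$ and let $S$ be the finite set of non-zero elements of $\mathcal D$ of height at most $H_0$. Its elements are the *states*. Children of states are states. Moreover, all $v$-children of $a\in\mathcal D$ are states as soon as $p^{|v|}\geq H(a)$.

For states $a,b$, let $A_v(a,b)$ be the multiplicity of $b$ as a $v$-child of $a$. These matrices satisfy $A_{uv}=A_uA_v$.

### 4.2. Loops and ranks

Let $\overline A_v$ be obtained by replacing each entry $n$ of $A_v$ by $\min(n,2)$. With arithmetic truncated at 2, the map $v\mapsto\overline A_v$ is a morphism into a finite monoid. A non-empty word $v$ is a *loop* if $\overline A_{vv}=\overline A_v$.

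Every non-empty word has a power that is a loop. There is also a constant $B$ such that every word of length $B$ has a loop as a factor. Indeed, color each pair of positions by the image of the factor between them, and take a monochromatic triangle by Ramsey's theorem.

Fix a loop $v$ and a spanning set $\Sigma\subseteq S$. Consider the graph on $\Sigma v$ with an edge $a\to b$ when $A_v(a,b)>0$. Call $a$ *recurrent* if $a\to a$. Since $v$ is a loop, the edge relation is transitive and $(\Sigma v)v=\Sigma v$. Thus $\Sigma v$ is closed under taking $v$-children, and every vertex has a parent. Following parents backwards shows that every vertex has a recurrent parent.

**Definition 4.2.** A vertex $a$ has *rank* $\infty$ if it has a parent $b$ with $A_v(b,b)\geq2$. Otherwise, its rank $\operatorname{rk}(a)$ is the largest $k$ for which there are distinct recurrent vertices $b_0,\dots,b_k$ with
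$$b_0\to\dots\to b_k\to a.$$
Here $b_k=a$ is allowed. We write $\Sigma_{\geq k}$ for the set of vertices of rank at least $k$.

Rank does not decrease along edges. If $a\to b\to a$ with $a\neq b$, then $a\to a$ and $A_{vv}(a,a)\geq2$, so $a$ has infinite rank. Among vertices of finite rank, the only cycles are therefore edges $a\to a$ of multiplicity one. In particular, if $a$ is recurrent and of finite rank, all its other parents have strictly smaller rank.

For $i\geq1$ and finite $k\geq 1$, put
$$m_i(a)=\sum_{b\in\Sigma}A_v^i(b,a),\qquad M_k(i)=\max\Bigl(2,\binom{i-2}{k}\Bigr),\qquad M_\infty(i)=\max(2,2^{i-2}),$$
where the binomial coefficient is $0$ for $i<k+2$.

**Lemma 4.3.** *If $1\leq k\leq\infty$ and $a\in\Sigma_{\geq k}$, then $m_i(a)\geq M_k(i)$ for all $i\geq1$.*

*Proof.* The number $m_i(a)$ counts walks of length $i$ from $\Sigma$ to $a$, with multiplicity.

If $a$ has infinite rank, go to a parent $b$ with $A_v(b,b)\geq2$, stay there for $i-2$ steps, and go to $a$. For $i\geq2$ this gives $2^{i-2}$ walks, which is at least $\binom{i-2}{k}$ for every finite $k$.

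If $a$ has finite rank, follow $b_0\to\dots\to b_k\to a$ and distribute $i-k-2$ waiting steps among the $b_l$. This gives $\binom{i-2}{k}$ walks.

In both cases $m_i(a)\to\infty$. Since $v$ is a loop, $\min(m_i(a),2)$ does not depend on $i$, so it always equals 2. ∎

The next lemma is the link between the substitution and the index. Put $\theta=[v]/(q-1)$ and choose a $(q-1)$-th root $\lambda^\theta$ of $\lambda^{[v]}$. Multiplication by this root turns $\varphi_v$ into the $q$-th power map:
$$\lambda^\theta\varphi_v(h)=(\lambda^\theta h)^q.\tag{2}$$

**Lemma 4.4.** *There are elements $y_a\in\overline K$, for $a\in\Sigma v$, such that*
$$\lambda^\theta h=\sum_{a\in\Sigma v}y_a\operatorname{Tr}(ah)\qquad\text{for all }h\in L,\tag{3}$$
*and $y_a\in O_{\operatorname{rk}(a)}$ whenever $a$ has finite rank. Consequently, for every $t\geq1$ there is a vertex $a$ of rank at least $e(\lambda)$ with $w_a(t)\geq1$.*

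*Proof.* The solutions $y=(y_a)$ of (3) form an affine space $\mathcal A$ over $\overline K$. It is non-empty: choose a basis of $L$ inside $\Sigma v$ and expand $h$ in the dual basis for the trace form.

Define a map $\Psi$ on $\overline K^{\Sigma v}$ by
$$(\Psi y)_b=\Bigl(\sum_{(a,j)\,:\,a_j=b}x^jy_a\Bigr)^{1/q}.$$
Suppose $y\in\mathcal A$. Apply (3) to $\varphi_v(h)$, use (1) and (2), and take $q$-th roots. This shows that $\Psi y\in\mathcal A$. Hence $\Psi$ also preserves the direction $W$ of $\mathcal A$. By Lemma 2.1 there is $w\in W$ with $w-\Psi w=\Psi y-y$, and then $y+w$ is fixed by $\Psi$. We have obtained a solution of (3) with
$$y_b^q=\sum_{(a,j)\,:\,a_j=b}x^jy_a\qquad(b\in\Sigma v).\tag{4}$$

We treat the vertices of finite rank by induction, parents first. Let $b$ have rank $k$. If $b$ is not recurrent, (4) gives $y_b^q\in O_k$, hence $y_b\in O_k$. If $b$ is recurrent, it is its own child for exactly one index $j$, and its other parents have rank less than $k$. Thus
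$$y_b^q-x^jy_b\in O_{k-1}.$$
The element $z=x^{-j/(q-1)}y_b$ then satisfies $z^q-z\in O_{k-1}$. Lemma 3.3 gives $y_b\in O_k$.

Finally, take $h=\lambda^t$ with $t\geq1$. Suppose that all vertices with $w_a(t)\geq1$ have rank at most some finite $k$. By (3), the integral element $\lambda^{t+\theta}$ lies in $K_k$, hence in $O_k$ by Lemma 3.4. Therefore $e(\lambda)\leq k$. ∎

Reading a loop thus multiplies the vertices of high rank. These vertices need not span $L$, so the gain cannot be repeated at once. We now show that their children span $L$ shortly after the digits stop following the loop.

**Lemma 4.5.** *Let $k\in\{1,\infty\}$ with $k\leq e(\lambda)$. There is a constant $D$, independent of $\Sigma$ and $v$, with the following property. If $z$ is a word of length $|v|+D$ that does not begin with $v$, then $(\Sigma_{\geq k})z$ is spanning.*

*Proof.* Let $E=K_0$ if $k=1$, and $E=K_\infty$ if $k=\infty$. By Lemma 3.4, no positive power of $\lambda$ lies in the field $E$. Since $\lambda$ is separable, there is an automorphism $g$ of $\overline K$ over $E$ such that $\mu=g(\lambda)/\lambda$ is not a root of unity. Otherwise some power of $\lambda$ would be fixed by all such automorphisms.

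The element $\mu$ is transcendental over $\mathbb F_p$ and belongs to the normal closure $L'$ of $L/K$. Complete it to a transcendence basis of $L'$ and extend the $\mu$-adic valuation. This yields a discrete valuation $\operatorname{ord}:L'^*\to\mathbb Z$ with $\operatorname{ord}(\mu)\neq0$. Let $p^D$ be the largest power of $p$ dividing $\operatorname{ord}(\mu)$.

Suppose that $0\neq h\in((\Sigma_{\geq k})z)^\perp$. By Lemma 4.1 we have $\varphi_z(h)\in(\Sigma_{\geq k})^\perp$, so (3) gives $\lambda^\theta\varphi_z(h)\in E$. Its $(q-1)$-th power
$$\lambda^{[v]+(q-1)[z]}\,h^{(q-1)qp^D}$$
is therefore fixed by $g$. Comparing valuations, we get
$$\bigl([v]+(q-1)[z]\bigr)\operatorname{ord}(\mu)\equiv0\pmod{qp^D}.$$
Hence $[z]\equiv[v]\pmod q$. This means that $z$ begins with $v$, a contradiction. ∎

## 5. Speed of Diffusion

The goal of this section is the following classification.

**Theorem 5.1.** *Let $F$ be an Abelian CA of any dimension and let $e=e(F)$. There are constants $\kappa,\gamma>0$ such that, for every finite configuration $c\neq0$ of size $n$ and every $t\geq n$:*

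1. *if $e=\infty$, then $|F^t(c)|\geq\kappa\,(t/n)^\gamma$;*
2. *if $1\leq e<\infty$, then $|F^t(c)|\geq\kappa\,(\log(t/n))^e$.*

*Conversely, if $e<\infty$, there are a finite $c\neq0$ and a constant $C$ such that $|F^t(c)|\leq C(\log t)^e$ for infinitely many $t$.*

*In particular, $F$ is strongly diffusive if and only if $e(F)\geq1$.*

We first prove the lower bounds for the substitution.

**Proposition 5.2.** *In the setting of Section 4, suppose that $e=e(\lambda)\geq1$. There are $\kappa,\gamma>0$ such that every spanning $\Sigma\subseteq S$ and every $t\geq1$ satisfy $w_\Sigma(t)\geq\kappa t^\gamma$ if $e=\infty$, and $w_\Sigma(t)\geq\kappa(\log t)^e$ otherwise.*

*Proof.* Put $k=\infty$ if $e=\infty$, and $k=1$ otherwise. We read the digits of $t$ in rounds.

If $t$ has at most $B$ digits, we stop. Otherwise its $B$ lowest digits contain a loop $v$. We can then write
$$t=uv^i\cdot t',\qquad |uv|\leq B,\quad t'\geq1,$$
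with $i\geq1$ maximal for this choice of $u$ and $v$. Take ranks and multiplicities with respect to $v$ and the spanning set $\Gamma=\Sigma u$. By Lemma 4.1,
$$w_\Sigma(t)\geq w_\Gamma(v^i\cdot t')=\sum_{a\in\Gamma v}m_i(a)\,w_a(t').\tag{5}$$
By Lemma 4.4, some vertex of rank at least $e$ contributes to this sum. Lemma 4.3 gives
$$w_\Sigma(t)\geq\max\bigl(M_e(i),M_k(i)\bigr).\tag{6}$$

If $t'$ has at most $B+D$ digits, we stop. Otherwise write $t'=z\cdot t''$ with $|z|=|v|+D$ and $t''\geq1$. By maximality of $i$, the word $z$ does not begin with $v$. By Lemma 4.5, the set $\Sigma''=(\Gamma_{\geq k})z$ is spanning. Keeping only the vertices of $\Gamma_{\geq k}$ in (5), we obtain
$$w_\Sigma(t)\geq M_k(i)\,w_{\Sigma''}(t'').\tag{7}$$
The next round starts from $\Sigma''$ and $t''$.

Let $i_1,\dots,i_s$ be the exponents found in the successive rounds, and let $I$ be their sum. Round $l$ reads at most $(3B+D)i_l$ digits, and at most $B+D$ digits remain at the end. Hence
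$$\log_pt\leq(3B+D)I+B+D.$$
By decreasing $\kappa$ we may suppose that there is at least one round. From (6) and (7) we get
$$w_\Sigma(t)\geq\prod_lM_k(i_l)\qquad\text{and}\qquad w_\Sigma(t)\geq\max_lM_e(i_l).\tag{8}$$

If $e=\infty$, we use $M_\infty(i)\geq2^{i/3}$. The first bound in (8) gives $w_\Sigma(t)\geq2^{I/3}$, as required.

Suppose that $e$ is finite. We distinguish two cases.

- *Some $i_l$ is at least $I/(2e)$.* Since $M_e(i)$ is bounded below by a positive multiple of $i^e$, the second bound in (8) suffices.
- *All the $i_l$ are smaller than $I/(2e)$.* We can greedily form $e$ disjoint groups of rounds, each with sum of exponents between $I/(2e)$ and $I/e$. A product of numbers that are all at least 2 is at least their sum, and $M_1(i)\geq i/2$. Each group therefore contributes a factor at least $I/(4e)$ to the first bound in (8). Thus $w_\Sigma(t)\geq(I/(4e))^e$. ∎

It remains to pass from configurations to a single eigenvalue. A similar reduction is made in [5, Lemma 2].

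*Proof of Theorem 5.1.* Suppose that $e(F)\geq1$. Some integer multiple of $c$ is non-zero and takes its values in some $Q[p]$. Passing to this multiple increases neither the size nor any of the weights. We may therefore suppose that $c\in R^N$ and, after a translation, that its exponents have norm at most $n$. Since $0$ is not an eigenvalue, $F^t(c)\neq0$ for all $t$. It is thus enough to treat large values of $t/n$.

One step of $F$ multiplies weights by at most a constant, so lower bounds for a power of $F$ imply the same bounds for $F$, up to constants. Replacing $T_p$ by $T=T_p^{p^N}$, we may suppose that all eigenvalues are separable.

Fix a maximal flag $0=V_0\subset\dots\subset V_m=K^N$ of $T$-invariant subspaces. Each quotient $V_i/V_{i-1}$ is isomorphic to a field $K(\lambda_i)$, on which $T$ acts as multiplication by an eigenvalue $\lambda_i$. Extend the quotient map to a $K$-linear map $\pi_i:K^N\to K(\lambda_i)$. After multiplying it by a non-zero element of $R$, we may suppose that it sends $R^N$ into the corresponding module $\mathcal D$. These choices do not depend on $c$.

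Choose $i$ with $c\in V_i\setminus V_{i-1}$, and drop this index. Then $\pi(c)\neq0$ and $\pi(T^tc)=\lambda^t\pi(c)$. The set $\Sigma=\{\lambda^l\pi(c):l<\ell\}$ is spanning, and its elements have height at most $n+O(1)$. The maps $z\mapsto\operatorname{Tr}(\lambda^l\pi(z))$ are fixed $R$-linear maps from $R^N$ to $R$, so
$$w_\Sigma(t)\leq C\,|T^tc|.$$
Write $t=u\cdot t'$, with $|u|$ minimal such that $p^{|u|}$ exceeds the heights in $\Sigma$. Then $p^{|u|}=O(n)$ and $\Sigma u$ is a spanning set of states. We have $w_\Sigma(t)\geq w_{\Sigma u}(t')$ and $e(\lambda)\geq e(F)$. Proposition 5.2 gives both lower bounds.

For the converse, let $\lambda$ be an eigenvalue of some $T_p$ with $y=\lambda^\rho\in O_e$. If $\lambda=0$, take $c$ in the kernel of $T_p$. Otherwise, multiply $\rho$ by a power of $p$ so that its denominator is prime to $p$. Choose a power $q>1$ of $p$ with $\rho(q-1)\in\mathbb N$, and adjust $y$ by a root of unity so that $y^{q-1}=\lambda^{\rho(q-1)}$. The integers $t_i=\lfloor\rho\rfloor+\rho(q^i-1)$ then satisfy
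$$\lambda^{t_i}=\lambda^{t_0}y^{-1}\,y^{q^i}.\tag{9}$$
By Lemma 3.4, $\lambda^{t_i}$ is a sum of $O(i^e)$ elements $x^jz$, with $z$ in a fixed finite set $Y$.

Let $f$ be the minimal polynomial of $\lambda$, and choose $c_0\in R^N\setminus\{0\}$ with $f(T_p)c_0=0$. There is a $K$-linear map $\iota:\overline K\to K^N$ with $\iota(\lambda^t)=T_p^tc_0$ for all $t$. Choose $\beta\in R\setminus\{0\}$ with $\beta\iota(Y)\subset R^N$, and put $c=\beta c_0$. Then $F^{t_i}(c)=\beta\iota(\lambda^{t_i})$ has weight $O(i^e)=O((\log t_i)^e)$. ∎

## 6. Computability and Randomization

### 6.1. Computing the index

**Theorem 6.1.** *The index $e(F)$ can be computed from the local rule of $F$.*

*Proof.* Fix $p$. If a ratio of two eigenvalues of $T_p$ is a root of unity, it has degree at most $N^2$ over $\mathbb F_p$. Replace $T_p$ by its power with exponent $p^N\prod_{f=1}^{N^2}(p^f-1)$. The eigenvalues are now separable, and no two distinct ones differ by a root of unity. Factor the characteristic polynomial over $K$. It is enough to compute the index of a non-zero root $\lambda$ of each irreducible factor.

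Take $\Sigma=\{\lambda,\dots,\lambda^\ell\}$, and choose $H_0$ so large that $\Sigma\subseteq S$. For a loop $v$ and $t\geq1$, let $r(v,t)$ be the largest rank of a vertex $a\in\Sigma v$ with $w_a(t)\geq1$. We claim that
$$e(\lambda)=\min_{v,t}r(v,t).\tag{10}$$
Lemma 4.4 gives $r(v,t)\geq e(\lambda)$. It remains to prove that the bound is attained when $e=e(\lambda)$ is finite.

In that case a power of $\lambda$ lies in $K_\infty$. The conjugates of $\lambda$ over $K_\infty$ then differ by roots of unity, so they coincide and $\lambda\in K_\infty$. Take $y,\rho,q,t_i$ as in (9). For $1\leq l\leq\ell$, the element $z_l=\lambda^{t_0+l}/y$ lies in $K_\infty$ and is a positive rational power of $\lambda$. It is integral, so it lies in $O_\infty$.

Extend the $K$-embeddings of $L$ to automorphisms $\sigma$ of $\overline K$. Then
$$\operatorname{Tr}(\lambda^{t_i+l})=\sum_\sigma\sigma(z_l)\,\sigma(y)^{q^i}.$$
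By Lemmas 3.3 and 3.4, this is a sum of $O(i^e)$ elements $x^jz$, with $z$ in a fixed finite subset of $O_\infty$. Expand this subset in a free chain and take the coordinate on $y_1=1$. The trace lies in $R$, so it equals this coordinate. Hence $w_\Sigma(t_i)=O(i^e)$.

Let $v_0$ be the word of length $\log_pq$ with $[v_0]=(\rho-\lfloor\rho\rfloor)(q-1)$. Then $t_{i+1}=v_0\cdot t_i$ and $t_1\geq1$. Choose a power $v$ of $v_0$ that is a loop. We have $w_\Sigma(v^i\cdot t_1)=O(i^e)$, so Lemma 4.3 forces $r(v,t_1)\leq e$. This proves (10).

The states and the matrices $A_v$ are computable. Ranks depend on $v$ only through $\overline A_v$. If $u$ is the expansion of $t$, the set $\{a:w_a(t)\geq1\}$ is determined by $\overline A_u$ and the numbers $w_b(0)$. We can enumerate the finitely many matrices $\overline A_v$ of loops, and the finitely many matrices $\overline A_u$ of words ending with a non-zero digit. Thus (10) is a computable finite minimum. ∎

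### 6.2. Convergence to the uniform measure

Characters of $Q^{\mathbb Z^d}$ are identified with finite configurations over the dual group $\widehat Q$. The map $\chi\mapsto\chi\circ F$ defines an Abelian CA $\widehat F$, the *dual* of $F$.

A probability measure $\mu$ is *harmonically mixing* if its Fourier coefficients $\widehat\mu(\chi)$ tend to $0$ as $|\chi|\to\infty$. Following [9], $F$ is *strongly randomizing* if $F^t\mu$ converges weakly to the uniform measure for every such $\mu$. For a finite window $W\subset\mathbb Z^d$, put
$$\Delta_W(t)=\max_{u\in Q^W}\bigl|F^t\mu([u])-|Q|^{-|W|}\bigr|,$$
where $[u]$ is the cylinder defined by the pattern $u$.

**Lemma 6.2.** *We have $e(\widehat F)=e(F)$.*

*Proof.* Let $f\in\mathbb Z[x_1^{\pm1},\dots,x_d^{\pm1}][X]$ and $G=f(x,F)$. The reduction of $f$ modulo $p$ vanishes at all eigenvalues of $T_p$ if and only if $G$ is nilpotent on configurations over $Q[p]$.

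This is equivalent to nilpotency on configurations over the whole $p$-primary part of $Q$. Indeed, if $G^m$ vanishes on configurations killed by $p$, it sends those killed by $p^{i+1}$ to those killed by $p^i$.

Nilpotency on the $p$-primary part is preserved by duality, and the dual of $G$ is $f(x^{-1},\widehat F)$. So the eigenvalues of $F$ and $\widehat F$ correspond under an automorphism of $\overline K$ extending $x\mapsto x^{-1}$. This automorphism preserves every $O_e$. ∎

**Theorem 6.3.** *An Abelian CA $F$ is strongly randomizing if and only if $e=e(F)\geq1$. In particular, strong randomization is decidable. Moreover:*

1. *Let $e\geq1$ and let $\mu$ be a Gibbs measure for a shift-invariant finite-range interaction, for instance a Bernoulli measure of full support. There is $\kappa>0$ such that, for every $W$ and all large $t$,*
$$\Delta_W(t)\leq\begin{cases}\exp(-\kappa(\log t)^e)&\text{if }e<\infty,\\ \exp(-\kappa t^\gamma)&\text{if }e=\infty,\end{cases}$$
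*where $\gamma>0$ depends only on $F$.*
2. *If $e<\infty$, there are a Bernoulli measure of full support, a window $W$ and a constant $C$ such that $\Delta_W(t)\geq\exp(-C(\log t)^e)$ for infinitely many $t$.*

*Proof.* We follow the Fourier method of [16, 9]. Let $\delta_W(t)$ be the maximum of $|\widehat\mu(\chi\circ F^t)|$ over non-trivial characters supported in $W$. Fourier inversion gives
$$|Q|^{-|W|}\delta_W(t)\leq\Delta_W(t)\leq\delta_W(t).$$

Let $\mu$ be as in item 1 and let $\chi$ be a character. Select a fixed positive proportion of the support of $\chi$, with mutual distances larger than the range of the interaction. Conditionally on all other cells, the selected cells are independent, and each takes every value with probability bounded below. Hence $|\widehat\mu(\chi)|\leq\eta^{|\chi|}$ for some $\eta<1$. Item 1 follows from Theorem 5.1 applied to $\widehat F$, after decreasing $\kappa$ and $\gamma$ to absorb the size of $W$.

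For item 2, let the law of each cell be the average of the uniform law and the point mass at $0$. Then $\widehat\mu(\chi)=2^{-|\chi|}$, and we apply the converse part of Theorem 5.1 to $\widehat F$.

If $e=0$, this last measure is harmonically mixing and its iterates do not converge to the uniform measure. If $e\geq1$, then $\widehat F$ is strongly diffusive, so all non-trivial Fourier coefficients of $F^t\mu$ tend to $0$ for every harmonically mixing $\mu$. Decidability follows from Theorem 6.1. ∎

## 7. Reversible Cellular Automata

If $F$ is reversible, the inverses of its eigenvalues are integral. So if $\lambda^\rho\in O_0$, then $\lambda^\rho$ is a unit of $O_0$, that is, a single term. In that case some matrix $T_p^t-x^j$ with $t\geq1$ is singular, and $F$ has a soliton. Conversely, a soliton has bounded weight. A reversible Abelian CA therefore has index $0$ exactly when it has a soliton, and Theorem 5.1 contains the logarithmic growth proved in [5]. We now see how much more can happen.

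### 7.1. Every finite index occurs

**Proposition 7.1.** *For every prime $p$ and every integer $e\geq1$, there is a one-dimensional reversible Abelian CA of index $e$ over an $\mathbb F_p$-vector space.*

*Proof.* Let $n_1,\dots,n_e$ be distinct positive integers prime to $p$. Let $T$ be the Kronecker product of the companion matrices of the polynomials $X^p-X-x^{n_l}$. Its determinant is a unit of $R$, so it defines a reversible CA.

Extend the $x$-adic valuation to $\overline K$. The $l$-th polynomial has exactly one root $y_l$ of positive valuation. Its other roots $y_l+b$, with $b\in\mathbb F_p^*$, have valuation $0$. The eigenvalues of $T$ are the products $\prod_l(y_l+b_l)$ with $b_l\in\mathbb F_p$. They lie in $O_e$ by Lemma 3.3.

No non-trivial $\mathbb F_p$-linear combination of the $x^{n_l}$ has the form $z^p-z$ with $z\in K_0$. Indeed, $z$ would be integral and hence in $O_0$. Then $z^p-z$ would have either no term or at least two terms with exponent in each set $n_lp^{\mathbb Z}$. By Artin–Schreier theory, there are automorphisms $g_l$ of $\overline K$ over $K_0$ sending $y_l$ to $y_l+1$ and fixing the other $y_{l'}$. In particular, all eigenvalues have the same index as $\lambda=\prod_ly_l$.

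Every automorphism $g$ over $K_0$ satisfies $(g-1)O_k\subseteq O_{k-1}$. This follows by induction, since $g-1$ is $O_0$-linear and commutes with $y\mapsto y^p-y$. Thus $(g_1-1)\cdots(g_e-1)$ vanishes on $O_{e-1}$.

Apply this operator to $\lambda^\rho$ with $\rho>0$. The term $g_1\cdots g_e(\lambda^\rho)$ has valuation $0$, and all other terms have positive valuation. The result is non-zero, so $\lambda^\rho\notin O_{e-1}$. ∎

### 7.2. A criterion for power-law diffusion

Let $\nu:\mathbb Q^d\to\mathbb R$ be an injective additive map. Let $\widehat K_\nu$ be the field of series $\sum_{j\in\mathbb Q^d}\alpha_jx^j$ over $\overline{\mathbb F}_p$ having finitely many terms with $\nu(j)\leq s$, for every real $s$. It is a complete valued field containing $K_0$.

**Proposition 7.2.** *Suppose that $p>N$, or that the characteristic polynomial of $T_p$ splits over both $\widehat K_\nu$ and $\widehat K_{-\nu}$. Then every eigenvalue of $T_p$ has index $0$ or $\infty$.*

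*Proof.* Suppose that $1\leq e(\lambda)<\infty$. Some positive integer power $y$ of $\lambda$ lies in $K_\infty\setminus K_0$. The extension $K_\infty/K_0$ is normal and is a union of towers of Artin–Schreier extensions. The Galois closure of $K_0(y)/K_0$ therefore has a $p$-group as its Galois group. A proper subgroup of a finite $p$-group lies in a normal subgroup of index $p$. Hence $K_0(y)$ contains an element $z\notin K_0$ with $z^p-z\in K_0$. In particular $p\leq N$, so we are under the second hypothesis.

Write $z=\sum_l\alpha_ly_l$ in a free chain, with $\alpha_l\in K_0$. For $l\geq2$, the $l$-th coordinate of $z^p-z$ vanishes. This says that $\alpha_l^p-\alpha_l$ is an $O_0$-linear combination of the $\alpha_{l'}^p$ with $l'>l$. By descending induction, these $\alpha_l$ are integral. Replacing $z$ by $z-\alpha_1$, we may suppose that $z$ is integral. Then $f=z^p-z$ lies in $O_0$.

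The field $K_0(\lambda)$ embeds in $\widehat K_\nu$ over $K_0$, so $X^p-X=f$ has a solution there. The terms of this solution with $\nu(j)<0$ form an element $s_-\in O_0$, and $s_-^p-s_-$ is the part of $f$ with $\nu(j)<0$. The same argument in $\widehat K_{-\nu}$ treats the part with $\nu(j)>0$. The constant part is treated in $\overline{\mathbb F}_p$. Adding the three solutions gives a root of $X^p-X-f$ in $O_0$. Hence $z\in O_0$, a contradiction. ∎

**Example 7.3.** Over $\mathbb F_2$, consider the matrices $\left(\begin{smallmatrix}0&1\\1&\tau\end{smallmatrix}\right)$. Their index is $0$ exactly when $\tau$ is constant or of the form $x^j+x^{-j}$. For $\tau=x$ the index is $1$, by Example 3.2. For $\tau=1+x$, Hensel's lemma splits $X^2+\tau X+1$ at both $x=0$ and $x=\infty$, so the index is $\infty$. These two strong randomizers from [9] thus have very different speeds.

### 7.3. Clifford quantum CA

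Consider one qudit of dimension $m\geq2$ at each site of $\mathbb Z^d$. Pauli operators $P_c$ are indexed by finite configurations over $(\mathbb Z/m\mathbb Z)^2$, and $P_c$ acts non-trivially on exactly $|c|$ sites. A translation-invariant Clifford quantum CA $\alpha$ sends $P_c$ to $P_{Tc}$, up to a phase. Here $T$ is an invertible matrix of Laurent polynomials with
$$\overline T^{\,\top}JT=J,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},$$
where the bar inverts all variables [5, Section 2].

**Corollary 7.4.** *Let $\alpha$ be as above and without solitons. There are $\kappa,\gamma>0$ such that, for every $c\neq0$ of size $n$ and every $t\geq n$, the operator $\alpha^t(P_c)$ acts non-trivially on at least $\kappa(t/n)^\gamma$ sites.*

*If $\omega$ is a product state in which all non-trivial one-site Pauli operators have expectation of modulus at most $\eta<1$, then*
$$|\omega(\alpha^t(P_c))|\leq\eta^{\kappa(t/n)^\gamma}.$$

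*Proof.* Fix a prime $p$ dividing $m$. The matrix $T_p$ is the reduction of $T$ modulo $p$. Let $\tau$ be its trace and $\delta$ its determinant, which is a single term. The identity $T_p^\top JT_p=\delta J$ gives $\overline{T_p}=\delta^{-1}T_p$, so
$$\tau^2/\delta=\tau\overline\tau.$$

If $\tau$ has at most one term, this quantity is constant. The eigenvalues are then constant multiples of $\sqrt\delta$, and there is a soliton.

So $\tau$ has at least two terms, and $\tau\overline\tau$ has negative valuation in both $\widehat K_\nu$ and $\widehat K_{-\nu}$. The substitution $X=\tau Y$ turns the characteristic equation into $Y^2-Y+\delta/\tau^2=0$. By Hensel's lemma it splits over both fields. As there is no soliton, Proposition 7.2 shows that the index is infinite.

The first claim follows from Theorem 5.1. The second follows because expectations factor over sites. ∎

The restriction to one qudit per site is necessary: [10] gives a soliton-free example with two qubits per site whose weights are logarithmic along the times $2^i$.

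## 8. Open Problems

The diffusion index decides strong randomization and gives the exact order of the slowest growth whenever this growth is below every power of $t$. Several questions remain:

- when the index is infinite, what is the best exponent $\gamma$ in Theorem 5.1, and is it computable?
- which growth orders are possible for a prescribed configuration, rather than for the slowest one?
- is there a similar gap between polylogarithmic and power-law growth for the number of cells where two orbits of a non-linear surjective CA differ?
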